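\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\pr{\mathbb{P}}
\newcommand\ex{\mathbb{E}}
\newcommand\cG{\mathcal{G}}
\newcommand\cE{\mathcal{E}}
\newcommand\cD{\mathcal{D}}
\newcommand\be{\mathbf{e}}
\newcommand\la{\lambda}
\newcommand\eqd{\stackrel{(d)}{=}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\newcommand\Var{\operatorname{Var}}
\newcommand\diag{\operatorname{diag}}

\title{On Bougerol's identity for the Gaussian free field and an exactly solvable random conductance model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\phi$ be the Gaussian free field on a finite metric graph, and let $\psi$ be the free field of the random network whose resistance element is $e^{2\phi}ds$. We prove that, on every graph,
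\[
 e^{-\phi}(\sinh x+\psi)\eqd\sinh(x+\phi),\qquad x\in\R,
\]
together with a joint version involving a Cauchy variable. On an interval these are identities of Bougerol and Hariya. The same computation shows that the random network has, on average, exactly the harmonic measure and the Dirichlet-to-Neumann map of the original one, and that its resistances to the boundary are distributed as $\int_0^te^{2B_s}ds$. On $\Z^d$, $d\ge3$, we obtain an ergodic random conductance model whose homogenized matrix is explicit: it is the identity, in every such dimension and at every strength of the disorder.
\end{abstract}

\section{Introduction}

For a standard Brownian motion $B$, put $A_t=\int_0^te^{2B_s}ds$ and $Z_t=e^{-B_t}A_t$. Bougerol's identity \cite{bou}, in the form given to it by Alili, Dufresne and Yor \cite{ady}, says that
\begin{equation}\label{boug}
 \{e^{-B_t}(\sinh x+\beta(A_t))\}_{t\ge0}\eqd\{\sinh(x+B_t)\}_{t\ge0}
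\end{equation}
for $x\in\R$, where $\beta$ is an independent Brownian motion. Hariya \cite{har} added two more coordinates. At a fixed time, and after time reversal, his result reads
\begin{equation}\label{hariya}
\begin{split}
 &\bigl(e^{-B_t}(\sinh x+\beta(A_t)),\ e^{-B_t}(C\cosh x+\hat\beta(A_t)),\ Z_t\bigr)\\
 &\eqd\bigl(\sinh(x+B_t),\ C\cosh(x+B_t),\ Z_t\bigr).
\end{split}
\end{equation}
Here $\hat\beta$ is a third Brownian motion, $C$ is a standard Cauchy variable, and $B,\beta,\hat\beta,C$ are independent.

The known explanations of these identities use the time variable, through a stochastic differential equation, hyperbolic Brownian motion \cite{ag}, or the Markov property of $Z$. We show that time can be replaced by an arbitrary electrical network. The idea is to read $A_t$ as the resistance of a wire and $\beta(A_t)$ as the free field of that wire.

Let $(V,E)$ be a finite connected graph without loops, with edge lengths $\ell_e>0$ and a nonempty boundary $S\subset V$. Put $U=V\setminus S$. Replacing each edge by an interval of length $\ell_e$ gives the metric graph $\cG$. Its Gaussian free field $\phi$ (see \cite{lup}) vanishes on $S$, has density proportional to
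\[
 \exp\Bigl\{-\sum_{e=\{i,j\}}\frac{(\phi_i-\phi_j)^2}{2\ell_e}\Bigr\}
\]
on $U$, and is interpolated along the edges by independent Brownian bridges. For $e=\{i,j\}$ we set
\[
 A_e=\int_ee^{2\phi_s}ds,\qquad Z_e=e^{-\phi_i-\phi_j}A_e .
\]
Let $\cG^\phi$ be the same graph with length element $e^{2\phi}ds$, so that $e$ has resistance $A_e$. Given $\phi$, let $\psi$ and $\hat\psi$ be independent free fields of $\cG^\phi$, vanishing on $S$. The Cauchy variable $C$ is independent of everything else.

\begin{thm}\label{t1}
For every $x\in\R$,
\begin{equation}\label{e1}
 \{e^{-\phi_v}(\sinh x+\psi_v)\}_{v\in\cG}\eqd\{\sinh(x+\phi_v)\}_{v\in\cG}.
\end{equation}
Moreover, for every $\la\in[0,\infty)^V$,
\begin{equation}\label{e2}
\begin{split}
 &\Bigl(\{e^{-\phi_v}(\sinh x+\psi_v)\}_{v\in V},\ \sum_{v\in V}\la_ve^{-\phi_v}(C\cosh x+\hat\psi_v),\ \{Z_e\}_{e\in E}\Bigr)\\
 &\eqd\Bigl(\{\sinh(x+\phi_v)\}_{v\in V},\ C\sum_{v\in V}\la_v\cosh(x+\phi_v),\ \{Z_e\}_{e\in E}\Bigr).
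\end{split}
\end{equation}
\end{thm}

For $\cG=[0,t]$ and $S=\{0\}$ these are \eqref{boug} and \eqref{hariya}.

We turn to the network $\cG^\phi$ itself. For $g\in\R^S$, let $hg$ be the harmonic extension of $g$ to $\cG$, and let
\[
 \cE(g)=\min_{f|_S=g}\ \sum_{e=\{i,j\}}\frac{(f_i-f_j)^2}{\ell_e}=\sum_{\{i,j\}\subset S}c_{ij}(g_i-g_j)^2
\]
be its energy. The effective conductances $c_{ij}$ encode the Dirichlet-to-Neumann map. We write $R(\cdot,\cdot)$ for effective resistance. The same objects for $\cG^\phi$ are denoted by $h^\phi,\cE^\phi,c^\phi_{ij},R^\phi$.

\begin{thm}\label{t2}
Let $g\in\R^S$ and $v\in U$.

\noindent{\rm(i)} For every measurable $F:\R^V\to[0,\infty)$,
\[
 \ex\Bigl[F\bigl(\phi-\log h^\phi(e^{-g})\bigr)\,e^{-\sum_{\{i,j\}}c^\phi_{ij}(\cosh(g_i-g_j)-1)}\Bigr]
 =e^{-\cE(g)/2}\,\ex[F(\phi+hg)].
\]
{\rm(ii)} We have $\ex[c^\phi_{ij}]=c_{ij}$ for distinct $i,j\in S$, and
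\[
 \Var\cE^\phi(g)=\frac13\sum_{\{i,j\}\subset S}c_{ij}(g_i-g_j)^4 .
\]
{\rm(iii)} We have $\ex[h^\phi g(v)\mid\phi_v]=hg(v)$. In particular, the averaged exit distribution of the random walk on $\cG^\phi$ is that of the random walk on $\cG$.

\noindent{\rm(iv)} With $t=R(v,S)$,
\[
 (\phi_v,\,R^\phi(v,S))\eqd(B_t,\,A_t).
\]
If $S$ is split into two nonempty sets $S_0,S_1$ and $t=R(S_0,S_1)$, then $R^\phi(S_0,S_1)$ has the law of $A_t$ given $B_t=0$.
\end{thm}

Our third theorem is about stochastic homogenization. Let $d\ge3$, give every edge of $\Z^d$ the length $\ell>0$, and let $\phi$ be the stationary centered free field on the resulting metric graph. Define conductances by
\begin{equation}\label{omega}
 \omega_e=\Bigl(\frac1\ell\int_ee^{2\phi_s}ds\Bigr)^{-1}.
\end{equation}
The field is $\sqrt\ell$ times the one for unit lengths, so $\ell$ measures the disorder. Let $\tau_x$ be the shifts, $\be_k$ the unit vectors, and $\omega_k=\omega_{\{0,\be_k\}}$. The homogenized quadratic form is
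\begin{equation}\label{ahom}
 a(p)=\inf_\chi\ \ex\sum_{k=1}^d\omega_k\bigl(p_k+\chi(\tau_{\be_k}\omega)-\chi(\omega)\bigr)^2,\qquad p\in\R^d,
\end{equation}
where $\chi$ runs over bounded continuous functions of finitely many conductances.

\begin{thm}\label{t3}
For every $d\ge3$ and every $\ell>0$,
\[
 a(p)=|p|^2,\qquad p\in\R^d .
\]
Consequently, if $X$ is the walk from $0$ that crosses each edge $e$ at rate $\omega_e$, then for almost every $\omega$ the process $\{n^{-1}X_{n^2t}\}_{t\ge0}$ converges in law to Brownian motion with covariance matrix $2I$, exactly as when $\omega\equiv1$.
\end{thm}

\begin{rem}
Explicit homogenized coefficients are rare. The classical examples on a lattice come from a one-dimensional structure, as in layered media, or from the planar self-duality of Keller and Dykhne; see the discussion in \cite{fk}. We know of no earlier nearest-neighbor example in $d\ge3$ that is free of such structure. The arithmetic and harmonic means of \eqref{omega}, which give the elementary bounds on $a$, tend to $\infty$ and to $0$ exponentially in $\ell$ (use \eqref{cond} below for the former). In Section~\ref{s3} we also find the exact law of the resistance to infinity, and a central limit theorem with exact mean and variance for the conductance of a box.
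\end{rem}

\begin{rem}
The closest earlier work is the following.

(1) Lupu and Werner \cite{lw} extended L\'evy's theorem on reflected Brownian motion to metric graphs. They also showed that the law of their local time distance between two boundary points depends only on the effective resistance. Their version of L\'evy's theorem is, formally, the limit of \eqref{e1} as all lengths tend to infinity.

(2) On an interval, the map in Theorem~\ref{t2}\,(i) is the anticipative path transformation studied in \cite{har2}.

(3) Walks among conductances given by the exponential of a free field were studied by Biskup, Ding and Goswami \cite{bdg} on $\Z^2$, by means of planar duality. For $d\ge3$ an invariance principle follows from Andres, Deuschel and Slowik \cite{ads}, with a covariance given by a variational formula. These authors exponentiate the values at the two ends of an edge. Integrating along the edge, as in \eqref{omega}, is what makes the model solvable.
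\end{rem}

All three theorems come from one integral formula. Functions act on vectors coordinatewise.

\begin{prop}\label{key}
Let $U$ be a finite set and $W$ a symmetric $U\times U$ matrix with nonnegative entries and zero diagonal. Put
\[
 H_b=\diag(b)-W,\qquad\cD=\{b\in\R^U:H_b\text{ is positive definite}\},\qquad G_b=H_b^{-1}.
\]
Let $\alpha,\alpha'\in[0,\infty)^U$, and assume that $\alpha$ is not identically zero on any connected component of the graph of $W$. Then
\[
 b_i=e^{-u_i}\Bigl(\sum_jW_{ij}e^{u_j}+\alpha_i\Bigr)
\]
defines a bijection $u\mapsto b$ from $\R^U$ onto $\cD$, whose inverse is given by $e^u=G_b\alpha$. It maps the measure
\[
 \exp\Bigl\{-\frac12\sum_{i,j}W_{ij}\cosh(u_i-u_j)-\frac12\ip{\alpha}{e^{-u}}-\frac12\ip{\alpha'}{e^u}\Bigr\}du
\]
to the measure
\[
 \exp\Bigl\{-\frac12\sum_ib_i-\frac12\ip{\alpha'}{G_b\alpha}\Bigr\}\frac{db}{\det H_b}.
\]
\end{prop}

The change of variables is that of Sabot, Tarr\`es and Zeng \cite{stz}; see also \cite{lew}. They use it for the vertex reinforced jump process, where the weight is $(\det H_b)^{-1/2}$, and links between that setting and the Matsumoto--Yor theory are developed in \cite{grsz,rs}. Our observation is that the weight $(\det H_b)^{-1}$ describes the free field itself, and that $\alpha$ and $\alpha'$ enter only through a bilinear form. For a single point $U$, this is the real form of \cite[Lemma~2.1]{har}.

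Section~\ref{s2} contains the proofs. Section~\ref{s3} gives three further consequences, and Section~\ref{s4} some comments. A truncation lemma from homogenization theory is proved in the appendix.

\section{Proofs}\label{s2}

\subsection{Proof of Proposition \ref{key}}

The definition of $b$ means that $H_be^u=\alpha$. Hence, for $f\in\R^U$,
\[
 \ip{e^uf}{H_be^uf}=\frac12\sum_{i,j}W_{ij}e^{u_i+u_j}(f_i-f_j)^2+\sum_i\alpha_ie^{u_i}f_i^2 .
\]
This is positive for $f\ne0$ by the assumption on $\alpha$. So $b\in\cD$ and $e^u=G_b\alpha$.

Conversely, let $b\in\cD$ and $D=\diag(b)$. The matrix $P=D^{-1/2}WD^{-1/2}$ has nonnegative entries and largest eigenvalue less than $1$. By the Perron--Frobenius theorem its spectral radius is less than $1$, so $G_b=D^{-1/2}\sum_{n\ge0}P^nD^{-1/2}$. The entries of $G_b$ are therefore nonnegative, and positive within each component. Thus $G_b\alpha$ has positive coordinates, and $u=\log G_b\alpha$ is mapped to $b$.

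Finally, $\partial b_i/\partial u_j=-e^{-u_i}(H_b)_{ij}e^{u_j}$, so the Jacobian has modulus $\det H_b$. The exponents agree because
\[
 \sum_ib_i=\sum_{i,j}W_{ij}\cosh(u_i-u_j)+\ip\alpha{e^{-u}},\qquad\ip{\alpha'}{e^u}=\ip{\alpha'}{G_b\alpha}.\qquad\qed
\]

\subsection{Proof of Theorems \ref{t1} and \ref{t2}}

We use one fact about $A_t$, namely Yor's formula (\cite[Proposition~2]{yor}, \cite[Theorem~4.1]{my}):
\begin{equation}\label{yor}
 \pr(B_t\in dy,\ 1/Z_t\in dr)=e^{-r\cosh y}\,\nu_t(dr)\,dy .
\end{equation}
Here $\nu_t(dr)=\Theta_r(t)\,dr/r$, with $\Theta$ the Hartman--Watson function. All that matters is that the positive measure $\nu_t$ does not depend on $y$. By continuity, \eqref{yor} gives the law of $Z_t$ for the bridge to every endpoint $y$.

Let $g\in\R^S$, and let $\phi^g=\phi+hg$ be the free field with boundary values $g$. Its density on $\R^U$ is the product of the heat kernels of the edges, divided by a constant $\mathcal N(g)$. Completing the square gives $\mathcal N(g)=\mathcal N(0)e^{-\cE(g)/2}$. Put $u=-\phi^g$ on $V$, and let $w_e=1/Z_e$ be computed from $\phi^g$. By \eqref{yor}, the law of $(w,u|_U)$ is
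\begin{equation}\label{joint}
 \frac{e^{\cE(g)/2}}{\mathcal N(0)}\exp\Bigl\{-\sum_{e=\{i,j\}}w_e\cosh(u_i-u_j)\Bigr\}\prod_e\nu_{\ell_e}(dw_e)\,du .
\end{equation}
For $i,j\in V$, let $W_{ij}$ be the sum of $w_e$ over the edges joining $i$ and $j$. Define
\[
 b_i=\sum_{j\in V}W_{ij}e^{u_j-u_i}\quad(i\in U),\qquad K=W_{SS}+W_{SU}G_bW_{US},
\]
where $G_b$ is formed from the block $W_{UU}$. Let $P^g$ be the law of $(w,b)$. Note that $K$ is a function of $(w,b)$ which does not involve $g$.

\begin{lem}\label{l1}
{\rm(a)} We have $e^{-\phi^g}=G_bW_{US}e^{-g}$ on $U$, and
\[
 \frac{dP^g}{dP^0}=\exp\Bigl\{\frac{\cE(g)}2-\sum_{\{i,j\}\subset S}K_{ij}\bigl(\cosh(g_i-g_j)-1\bigr)\Bigr\}.
\]
{\rm(b)} The network with resistances $\int_ee^{2\phi^g}ds$ has effective conductances $K_{ij}e^{-g_i-g_j}$ between distinct $i,j\in S$.

\noindent{\rm(c)} Let $g=0$. Then $e^{-\phi}h^\phi f=G_bW_{US}f$ on $U$ for all $f\in\R^S$. Given $\phi$, the vector $(e^{-\phi_i}\psi_i)_{i\in U}$ is centered Gaussian with covariance $G_b$.
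\end{lem}

\begin{proof}
For fixed $w$, apply Proposition~\ref{key} to \eqref{joint} with $\alpha=W_{US}e^{-g}$ and $\alpha'=W_{US}e^g$. The assumption on $\alpha$ holds because the graph is connected. The term $\frac12\ip{\alpha'}{G_b\alpha}$ and the contribution of the edges inside $S$ add up to
\[
 \frac12\ip{e^g}{Ke^{-g}}=\frac12\sum_{i,j\in S}K_{ij}\cosh(g_i-g_j).
\]
Apart from $e^{\cE(g)/2}$, nothing else depends on $g$. This proves (a).

The edge $e=\{i,j\}$ has conductance $w_ee^{u_i+u_j}$. Define $b_i$ for $i\in S$ by the same formula as on $U$. Then, for $f\in\R^V$,
\[
 \sum_{e=\{i,j\}}w_ee^{u_i+u_j}(f_i-f_j)^2=\ip{e^uf}{(\diag(b)-W)e^uf}.
\]
Taking $f=0$ on $S$ gives the covariance in (c). For prescribed $f|_S$, the minimizer satisfies $(e^uf)|_U=G_bW_{US}(e^uf)|_S$, which gives the rest of (c). The minimum is the quadratic form of $\diag(b|_S)-K$ at $(e^uf)|_S$. Its off-diagonal coefficients give (b).
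\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Take $g=0$ and write $\ex_w$ for the conditional expectation given $w$. Put $\eta=W_{US}\mathbf 1$ and $G=G_b$, so that $e^{-\phi}=G\eta$ on $U$. Vertices of $S$ contribute equally to the two sides of \eqref{e2}, so we work on $U$.

By \eqref{joint}, the conditional density of $x+\phi$ is proportional to the first measure in Proposition~\ref{key} with $(\alpha,\alpha')=(e^x\eta,e^{-x}\eta)$. Let $\la\in(0,\infty)^U$ and $|\zeta_i|<\la_i$. Multiplying that measure by $\exp\{-\ip\la{\cosh u}+\ip\zeta{\sinh u}\}$ changes the parameters to
\[
 \alpha=e^x\eta+\la+\zeta,\qquad\alpha'=e^{-x}\eta+\la-\zeta .
\]
For these,
\[
 \ip{\alpha'}{G\alpha}=\ip\eta{G\eta}+2\cosh x\,\ip\la{G\eta}+\ip\la{G\la}-2\sinh x\,\ip\zeta{G\eta}-\ip\zeta{G\zeta}.
\]
The term $\ip\eta{G\eta}$ is the one in the conditional density of $b$, which corresponds to $\alpha=\alpha'=\eta$. Proposition~\ref{key} therefore gives
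\begin{equation}\label{mgf}
 \ex_w\bigl[e^{-\ip\la{\cosh(x+\phi)}}e^{\ip\zeta{\sinh(x+\phi)}}\bigr]
 =\ex_w\bigl[M_\la\,e^{\sinh x\,\ip\zeta{G\eta}+\frac12\ip\zeta{G\zeta}}\bigr],
\end{equation}
where $M_\la=\exp\{-\cosh x\,\ip\la{G\eta}-\frac12\ip\la{G\la}\}$.

Let $Y=e^{-\phi}(\sinh x+\psi)$. By Lemma~\ref{l1}\,(c), the right-hand side of \eqref{mgf} equals $\ex_w[M_\la e^{\ip\zeta Y}]$. Two finite measures on $\R^U$ coincide if their Laplace transforms are finite and equal near $0$. Hence, for all $\xi\in\R^U$,
\[
 \ex_w\bigl[e^{-\ip\la{\cosh(x+\phi)}}e^{i\ip\xi{\sinh(x+\phi)}}\bigr]=\ex_w\bigl[M_\la e^{i\ip\xi Y}\bigr].
\]
By bounded convergence this extends to $\la\in[0,\infty)^U$. For such $\la$ and $s\in\R$,
\begin{align*}
 \ex\bigl[e^{isC\ip\la{\cosh(x+\phi)}}\bigm|\phi\bigr]&=e^{-|s|\ip\la{\cosh(x+\phi)}},\\
 \ex\bigl[e^{is\ip\la{e^{-\phi}(C\cosh x+\hat\psi)}}\bigm|\phi,\psi\bigr]&=M_{|s|\la}.
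\end{align*}
So the first two coordinates of the two sides of \eqref{e2} have the same characteristic function given $w$. This proves \eqref{e2}.

Any finite set of points of $\cG$ can be added to $V$ without changing the laws of $\phi$ and $\psi$. Thus \eqref{e1} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
(i) Consider the function $-\log(G_bW_{US}e^{-g})$ of $(w,b)$. Under $P^g$ it is $\phi^g|_U$. Under $P^0$ it is $\phi-\log h^\phi(e^{-g})$, by Lemma~\ref{l1}\,(c), and $K_{ij}=c_{ij}^\phi$. So (i) is Lemma~\ref{l1}\,(a).

(ii) Take $F=1$ and replace $g$ by $\sqrt{2s}\,g$, with $s\ge0$:
\begin{equation}\label{series}
 \ex\exp\Bigl\{-\sum_{k\ge1}\frac{(2s)^k}{(2k)!}\sum_{\{i,j\}}c^\phi_{ij}(g_i-g_j)^{2k}\Bigr\}=e^{-s\cE(g)}.
\end{equation}
Since $c^\phi_{ij}\le\sum_e1/A_e\le e^{2\max|\phi|}\sum_e1/\ell_e$, these variables have all moments. We may therefore differentiate any number of times at $s=0+$. The first derivative gives $\ex[\cE^\phi(g)]=\cE(g)$ for all $g$, that is, $\ex[c_{ij}^\phi]=c_{ij}$. The second gives
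\[
 \ex[\cE^\phi(g)^2]-\frac13\sum_{\{i,j\}}c_{ij}(g_i-g_j)^4=\cE(g)^2 .
\]

(iii) Let $f$ have a continuous derivative with compact support. Apply (i) to $F(\phi)=f(\phi_v)$ and to $sg$. The exponential factors on both sides are $1+O(s^2)$ in $L^1$. Also, $-s^{-1}\log h^\phi(e^{-sg})(v)$ is bounded by $\max|g|$ and tends to $h^\phi g(v)$ as $s\to0$. Differentiating at $0$ gives
\[
 \ex[f'(\phi_v)\,h^\phi g(v)]=\ex[f'(\phi_v)]\,hg(v),
\]
which is the claim.

(iv) The variable $\phi_v$ is centered Gaussian with variance $t$. Given $\phi_v=y$, the field is the free field with boundary $S\cup\{v\}$ and boundary data $y\mathbf 1_{\{v\}}$, whose energy is $y^2/t$. Apply Lemma~\ref{l1} to this boundary, and put $\kappa=\sum_{j\in S}K_{vj}$. By (b), $R^\phi(v,S)=e^y/\kappa$. By (a), the conditional law of $\kappa$ is
\[
 e^{y^2/2t}e^{-r(\cosh y-1)}m(dr),
\]
where $m$ does not depend on $y$. This has mass one for every $y$, which determines the Laplace transform of $m$ in terms of $t$. So the law of $(\phi_v,R^\phi(v,S))$ depends on the network only through $t$, and the interval $[0,t]$ identifies it.

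Similarly, (i) with $F=1$ and $g=y\mathbf 1_{S_1}$ gives
\[
 \ex\exp\{-(\cosh y-1)/R^\phi(S_0,S_1)\}=e^{-y^2/2t}.
\]
We conclude by comparison with the interval $[0,t]$ having both ends in the boundary.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}\label{s23}

The environment $\omega$ is mixing, since it is a local function of independent bridges and of a stationary Gaussian field whose covariance tends to zero. Moreover, $\omega_e^{\pm1}\le\exp(2\max_e|\phi|)$ has all moments.

Let $\Lambda_N=\{0,\dots,N\}^d$, with all edges between its points. Take as boundary the points having a coordinate equal to $0$ or $N$. Let $\phi^N$ be the free field of this graph, and define $\omega^N$ from it by \eqref{omega}. Put $\omega^N_e=1$ on all other edges of $\Z^d$. The variances of $\phi^N$ are bounded by those of $\phi$, so every moment of $(\omega^N_e)^{\pm1}$ is bounded uniformly in $N$ and $e$.

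Let $y_N$ be uniform on $\Lambda_N$ and independent of $\phi^N$. Far from the boundary, the Green function of the box converges to that of $\Z^d$. Hence $\tau_{y_N}\omega^N\to\omega$ in law.

Fix $p\in\R^d$. Let $f_N$ minimize $\sum_{e\subset\Lambda_N}\omega_e^N(\nabla_ef)^2$ among functions equal to $p\cdot x$ at all points that are not interior to $\Lambda_N$. Since $p\cdot x$ is harmonic for constant conductances, Theorem~\ref{t2}\,(ii) gives
\begin{equation}\label{box}
 \ex\sum_{e\subset\Lambda_N}\omega_e^N(\nabla_ef_N)^2=N(N+1)^{d-1}|p|^2 .
\end{equation}

\emph{Lower bound.} Let $\chi$ be as in \eqref{ahom}. Compare $f_N$ with the function equal to $p\cdot x+\chi(\tau_x\omega^N)$ at interior points and to $p\cdot x$ elsewhere. Its expected energy, divided by $|\Lambda_N|$, converges to the expectation in \eqref{ahom}, by the convergence in law and the uniform moment bounds. By \eqref{box}, $a(p)\ge|p|^2$.

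\emph{Upper bound.} Put $\xi^N_k(x)=f_N(x+\be_k)-f_N(x)$. By telescoping, $\ex[\xi_k^N(y_N)]=p_k$. By \eqref{box}, for every fixed $x$,
\[
 \limsup_{N\to\infty}\ \ex\sum_k\omega_k(\tau_{y_N+x}\omega^N)\,\xi^N_k(y_N+x)^2\le|p|^2 .
\]
H\"older's inequality, in the form $\ex|\xi|^{3/2}\le\ex[\omega\xi^2]^{3/4}\,\ex[\omega^{-3}]^{1/4}$, shows that $\xi_k^N(y_N+x)$ is bounded in $L^{3/2}$.

Let $(\omega,\xi)$ be a subsequential limit in law of $(\tau_{y_N}\omega^N,\xi^N(y_N+\cdot))$. It is stationary, because the laws of $y_N$ and $y_N+x$ are asymptotically equal in total variation. The field $\xi$ is a gradient. It has mean $p$ by uniform integrability, and $\ex\sum_k\omega_k\xi_k(0)^2\le|p|^2$ by Fatou's lemma.

Now put $\zeta_k(\omega)=\ex[\xi_k(0)\mid\omega]-p_k$. Then $\zeta$ has mean zero, $(\zeta_k(\tau_x\omega))_{x,k}$ is a gradient, and Jensen's inequality gives
\[
 \ex\sum_k\omega_k(p_k+\zeta_k)^2\le|p|^2 .
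\]
By Lemma~\ref{lA} of the appendix, $a(p)\le|p|^2$.

\emph{The invariance principle.} We use \cite[Theorem~1.3 and Proposition~2.5]{ads}. For stationary ergodic conductances with $\ex[\omega_e^q]+\ex[\omega_e^{-r}]<\infty$ and $1/q+1/r<2/d$, they give the quenched invariance principle, with covariance $\Sigma^2$ such that
\[
 p\cdot\Sigma^2p=\ex\sum_{|x|=1}\omega_{\{0,x\}}(p\cdot\Phi(x))^2 .
\]
Here $p\cdot\Phi$ is the projection of $x\mapsto p\cdot x$ orthogonally to the gradients of local functions. The right-hand side is thus $2a(p)$; the restriction to bounded continuous $\chi$ does not change the closure of these gradients, as $\ex[\omega_e]<\infty$. Hence $\Sigma^2=2I$. \qed

\section{Some related results}\label{s3}

\subsection{Fluctuations of the effective conductance}

Central limit theorems for effective conductances are known for independent edges \cite{bsw,gn}. In our strongly correlated setting there is one for arbitrary networks.

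\begin{prop}\label{clt}
Consider a sequence of networks and boundary data $g$, and let $\sigma^2=\frac13\sum_{\{i,j\}}c_{ij}(g_i-g_j)^4>0$. If $(\max g-\min g)^2/\sigma\to0$, then $(\cE^\phi(g)-\cE(g))/\sigma$ converges in law to a standard Gaussian variable.
\end{prop}

\begin{proof}
Normalize so that $\min g=0$ and $\max g=1$. Then $\sigma\to\infty$. Write $\nabla f=f_i-f_j$, and put
\[
 f_0=g,\qquad f_1=(g^3+g)/4,\qquad f_2=(g^3-g)/2,\qquad f_3=g^2/2 .
\]
We have $|\nabla f_m|\le|\nabla g|\le1$ and
\begin{equation}\label{quartic}
 (\nabla g)^4=4\nabla(g^3)\nabla g-3(\nabla(g^2))^2=16(\nabla f_1)^2-4(\nabla f_2)^2-12(\nabla f_3)^2 .
\end{equation}
Let $Y_m=(\cE^\phi(f_m)-\cE(f_m))/\sigma$. Then
\[
 Q:=\sigma^{-2}\sum c^\phi_{ij}(\nabla g)^4=3+\sigma^{-1}(16Y_1-4Y_2-12Y_3).
\]
Applying \eqref{series} to $f_m$, with $s/\sigma$ in place of $s$, we get
\[
 \ex\exp\Bigl\{-sY_m-\sum_{k\ge2}s^kq_{m,k}\Bigr\}=1,
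\]
where $0\le q_{m,k}\le\sigma^{2-k}Q$ and $q_{0,2}=Q/6$.

Fix an even $n$ and let $M=\max_m\|Y_m\|_{L^n}<\infty$. The coefficient of $s^n$ in the exponential has mean zero. It is $Y_m^n/n!$ plus a fixed polynomial of degree at most $n-1$ in $Y_m,q_{m,2},\dots,q_{m,n}$. For $\sigma\ge1$ we have $\|Q\|_{L^n}\le3+32M$. H\"older's inequality then gives $M^n\le K_n(1+M)^{n-1}$, with $K_n$ depending only on $n$. So $M$ stays bounded along the sequence.

It follows that $q_{0,2}\to1/2$ and $q_{0,k}\to0$ for $k\ge3$, in every $L^n$. The means of the nonconstant Taylor coefficients of $e^{-sY_0-s^2/2}$ therefore tend to zero. These coefficients are the Hermite polynomials, up to constant factors, so the moments of $Y_0$ converge to the Gaussian ones.
\end{proof}

For the box of Subsection~\ref{s23} with $g(x)=p\cdot x$, the variance is explicit. Take $\ell=1$ first, and let $\Gamma_N$ be the covariance of $\phi^N$. Since $g$ is harmonic and $\Delta(g^2)=2|p|^2$,
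\[
 \cE(g^3,g)=\sum_e\nabla_e(g^3)\nabla_eg,\qquad\cE(g^2)=\sum_e(\nabla_e(g^2))^2-4|p|^4\sum_{x,y}\Gamma_N(x,y).
\]
By \eqref{quartic}, Theorem~\ref{t2}\,(ii) and scaling, for every $\ell$ we obtain
\[
 \Var\sum_{e\subset\Lambda_N}\omega_e^N(\nabla_ef_N)^2=\frac\ell3N(N+1)^{d-1}\sum_kp_k^4+4|p|^4\sum_{x,y\in\Lambda_N}\Gamma_N(x,y).
\]
For $p\ne0$ this is of order $N^{d+2}$, so Proposition~\ref{clt} applies when $d\ge3$.

\subsection{Bougerol's identity on $\Z^d$}

In the setting of Theorem~\ref{t3}, let $\Gamma$ be the covariance of $\phi$. Let $\Gamma^\phi$ be the Green function for the conductances $1/A_e$, that is, the increasing limit of the Dirichlet Green functions of finite sets. Thus $\Gamma^\phi(0,0)$ is the resistance from $0$ to infinity.

\begin{prop}
With $t=\Gamma(0,0)$, we have $(\phi_0,\Gamma^\phi(0,0))\eqd(B_t,A_t)$. If, given $\phi$, the field $\psi$ is centered Gaussian with covariance $\Gamma^\phi$, then $e^{-\phi}\psi\eqd\sinh\phi$ on $\Z^d$.
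\end{prop}

\begin{proof}
By Theorem~\ref{t2}\,(iv), the Green function of the random network on $\Lambda_N$ has all moments bounded, uniformly in $N$. Shift the field, the conductances and this Green function by $y_N$, and take a subsequential limit in law $(\phi,\omega,\Gamma^*)$. It is stationary. By Theorems~\ref{t1} and \ref{t2}\,(iv), both assertions hold with $\Gamma^*$ in place of $\Gamma^\phi$.

The difference between the Green functions of a set and of a finite subset is positive semidefinite, has nonnegative entries, and is harmonic in each variable on the subset. These properties pass to the limit. Hence $\Gamma^\phi\le\Gamma^*$, and $D=\Gamma^*-\Gamma^\phi$ is positive semidefinite and harmonic in each variable on $\Z^d$. By stationarity and harmonicity,
\begin{align*}
 &\ex\sum_{|y|=1}\omega_{\{0,y\}}\bigl(D(0,0)+D(y,y)-2D(0,y)\bigr)\\
 &\quad=2\,\ex\sum_{|y|=1}\omega_{\{0,y\}}\bigl(D(0,0)-D(0,y)\bigr)=0 .
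\end{align*}
The terms on the left are nonnegative, so they vanish. A Gaussian field with covariance $D$ is then constant, so $D(x,y)$ is a random constant $D_0\ge0$. Finally,
\[
 \ex[e^{-\phi_0-\phi_y}D_0]\le\ex[e^{-\phi_0-\phi_y}\Gamma^*(0,y)]=\ex[\sinh\phi_0\sinh\phi_y]=e^t\sinh\Gamma(0,y),
\]
which tends to $0$ as $y\to\infty$. Since $\ex[e^{\phi_0+\phi_y}]$ is bounded, the Cauchy--Schwarz inequality gives $\ex[\sqrt{D_0}]=0$.
\end{proof}

\subsection{Conductances defined from the vertex values}

On a finite network, let $\hat R$ denote effective resistance for the conductances $\ell_e^{-1}e^{-\phi_i-\phi_j}$, which are of the type used in \cite{bdg}.

\begin{prop}
Let $v\in U$ and $t=R(v,S)$. Then $\ex[\hat R(v,S)^q]\le\ex[A_t^q]$ for all $q>0$, and
\[
 \pr\bigl(\hat R(v,S)\ge te^{s\sqrt t}\bigr)\le2e^{-s^2/8},\qquad s>0 .
\]
\end{prop}

\begin{proof}
By \eqref{yor}, $\int e^{-r\cosh y}\nu_t(dr)$ is the heat kernel. Its logarithmic derivative in $y$ gives
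\begin{equation}\label{cond}
 \ex[1/A_e\mid\phi|_V]=\frac{e^{-\phi_i-\phi_j}}{\ell_e}\,\frac{\phi_i-\phi_j}{\sinh(\phi_i-\phi_j)}\le\frac{e^{-\phi_i-\phi_j}}{\ell_e}.
\end{equation}
Effective conductance is increasing and concave in the edge conductances, so $1/\hat R\ge\ex[1/R^\phi\mid\phi|_V]$. Jensen's inequality and Theorem~\ref{t2}\,(iv) give the first claim. Since $A_t\le t\exp(2\max_{[0,t]}B)$, we have $\ex[A_t^q]\le2t^qe^{2q^2t}$. Markov's inequality with $q=s/(4\sqrt t)$ gives the second.
\end{proof}

In a planar box of side $N$ one has $t=O(\log N)$, so the resistance is at most $e^{O(\sqrt{\log N})}$ with high probability. This is the order of the upper bound in \cite[Theorem~1.4]{bdg}, which concerns the full-plane field restricted to the box. Here the field is that of the network itself, and planarity is not needed.

\section{Concluding remarks}\label{s4}

The proof of Theorem~\ref{t1} is carried out conditionally on $w$. Its vertex form therefore holds for any gradient field whose edge weights are mixtures of $e^{-w\cosh(\phi_i-\phi_j)}$, with $\psi$ the free field for the conductances $w_ee^{-\phi_i-\phi_j}$.

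The identities also have a heuristic explanation. The fields $(\phi,\psi,\hat\psi)$ can be viewed as horospherical coordinates of a supersymmetric sigma model with target $\mathbb H^{3|2}$, analogous to the $\mathbb H^{2|2}$ model of \cite{dsz}. Dimensional reduction should turn it into the model with target $\mathbb H^1=\R$, which is the free field. The proofs above do not use this picture.

Some questions remain open here. We have extended Hariya's identity at fixed times, but not his version for stopping times of $Z$. We have not determined the joint law of the $c_{ij}^\phi$ when there are three or more boundary points. In view of \cite{lw}, we do not expect it to depend only on the $c_{ij}$.

\appendix
\section*{Appendix}
\renewcommand{\thesection}{A}
\setcounter{lem}{0}

We show that the infimum \eqref{ahom} does not decrease when all stationary gradients of mean zero are allowed. Truncation arguments of this kind are classical \cite{jko}. We give the proof because the conductances are unbounded.

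\begin{lem}\label{lA}
Let $\omega$ be as in \eqref{omega}. Let $\zeta_1,\dots,\zeta_d$ be functions of $\omega$ with $\ex[\omega_k\zeta_k^2]<\infty$ and $\ex[\zeta_k]=0$. Suppose that there is a random function $\Psi$ on $\Z^d$ with $\Psi(0)=0$ and $\Psi(x+\be_k)-\Psi(x)=\zeta_k(\tau_x\omega)$. Then
\[
 a(p)\le\ex\sum_k\omega_k(p_k+\zeta_k)^2 .
\]
\end{lem}

\begin{proof}
Equip vector fields with the norm $(\ex\sum_k\omega_k\xi_k^2)^{1/2}$. Let $p+\zeta^*$ be the minimizer in \eqref{ahom}, with $\zeta^*$ in the closure of the admissible gradients. The flux $J_k=\omega_k(p_k+\zeta_k^*)$ is integrable, and $\ex\sum_kJ_k\,(\chi\circ\tau_{\be_k}-\chi)=0$ for every admissible $\chi$. Therefore $J_k(x)=J_k(\tau_x\omega)$ is almost surely divergence free, and
\[
 a(p)=\ex\sum_kJ_k^2/\omega_k=\ex[J\cdot p].
\]
It suffices to prove that $\ex[J\cdot\zeta]=0$. For then $a(p)=\ex[J\cdot(p+\zeta)]$, and the Cauchy--Schwarz inequality gives the claim.

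Each $\tau_{\be_k}$ is ergodic, since $\omega$ is mixing. By stationarity and the $L^1$ ergodic theorem,
\[
 \ex|\Psi(x)|\le\sum_k\ex|\Psi(x_k\be_k)|=o(|x|).
\]
Fix $\varepsilon>0$ and a smooth compactly supported $\theta$ with $\int\theta=1$. Put $\theta_N(x)=\theta(x/N)$ and $\Psi_N=(\Psi\wedge\varepsilon N)\vee(-\varepsilon N)$, and let $\nabla_k$ be the forward difference. As $J$ is divergence free,
\[
 0=\sum_{x,k}J_k(x)\,\theta_N(x)\,\nabla_k\Psi_N(x)+\sum_{x,k}J_k(x)\,\Psi_N(x+\be_k)\,\nabla_k\theta_N(x).
\]
The second sum has $L^1$ norm at most $K\varepsilon N^d$, with $K$ independent of $\varepsilon$ and $N$.

In the first sum, $|\nabla_k\Psi_N(x)|\le|\zeta_k(\tau_x\omega)|$. Moreover, $\nabla_k\Psi_N(x)=\zeta_k(\tau_x\omega)$ outside an event whose probability tends to $0$, uniformly over the support of $\theta_N$. The variables $(J_k\zeta_k)(\tau_x\omega)$ are integrable and identically distributed. So the expectation of the first sum is $N^d(\ex[J\cdot\zeta]+o(1))$. Hence $|\ex[J\cdot\zeta]|\le K\varepsilon$, and we let $\varepsilon\to0$.
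\end{proof}

\begin{thebibliography}{99}
\bibitem{ady} L. Alili, D. Dufresne, M. Yor, Sur l'identit\'e de Bougerol pour les fonctionnelles exponentielles du mouvement brownien avec drift, in: Exponential Functionals and Principal Values Related to Brownian Motion, Rev. Mat. Iberoamericana, Madrid, 1997.
\bibitem{ag} L. Alili, J.-C. Gruet, An explanation of a generalized Bougerol's identity in terms of hyperbolic Brownian motion, in the same volume.
\bibitem{ads} S. Andres, J.-D. Deuschel, M. Slowik, Invariance principle for the random conductance model in a degenerate ergodic environment, Ann. Probab. 43 (2015); arXiv:1306.2521.
\bibitem{bdg} M. Biskup, J. Ding, S. Goswami, Return probability and recurrence for the random walk driven by two-dimensional Gaussian free field, Comm. Math. Phys. 373 (2020).
\bibitem{bsw} M. Biskup, M. Salvi, T. Wolff, A central limit theorem for the effective conductance: linear boundary data and small ellipticity contrasts, Comm. Math. Phys. 328 (2014).
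\bibitem{bou} Ph. Bougerol, Exemples de th\'eor\`emes locaux sur les groupes r\'esolubles, Ann. Inst. H. Poincar\'e B 19 (1983).
\bibitem{dsz} M. Disertori, T. Spencer, M. R. Zirnbauer, Quasi-diffusion in a 3D supersymmetric hyperbolic sigma model, Comm. Math. Phys. 300 (2010).
\bibitem{fk} L. G. Fel, K. M. Khanin, On effective conductivity on $\Z^d$ lattice, arXiv:math-ph/0111048.
\bibitem{grsz} T. G\'erard, V. Rapenne, C. Sabot, X. Zeng, A multi-dimensional version of Lamperti's relation and the Matsumoto--Yor processes, arXiv:2306.02158.
\bibitem{gn} A. Gloria, J. Nolen, A quantitative central limit theorem for the effective conductance on the discrete torus, Comm. Pure Appl. Math. 69 (2016).
\bibitem{har} Y. Hariya, On some identities in law involving exponential functionals of Brownian motion and Cauchy variable, arXiv:1811.08647.
\bibitem{har2} Y. Hariya, Extensions of Bougerol's identity in law and the associated anticipative path transformations, arXiv:2104.01803.
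\bibitem{jko} V. V. Jikov, S. M. Kozlov, O. A. Oleinik, Homogenization of Differential Operators and Integral Functionals, Springer, 1994.
\bibitem{lew} G. Letac, J. Weso{\l}owski, Multivariate reciprocal inverse Gaussian distributions from the Sabot--Tarr\`es--Zeng integral, J. Multivariate Anal. 175 (2020).
\bibitem{lup} T. Lupu, From loop clusters and random interlacements to the free field, Ann. Probab. 44 (2016).
\bibitem{lw} T. Lupu, W. Werner, The random pseudo-metric on a graph defined via the zero-set of the Gaussian free field on its metric graph, Probab. Theory Related Fields 171 (2018).
\bibitem{my} H. Matsumoto, M. Yor, Exponential functionals of Brownian motion, I: Probability laws at fixed time, Probab. Surveys 2 (2005).
\bibitem{rs} V. Rapenne, C. Sabot, A continuous random operator associated with the vertex reinforced jump process on the circle and the real line, arXiv:2308.01120.
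\bibitem{stz} C. Sabot, P. Tarr\`es, X. Zeng, The vertex reinforced jump process and a random Schr\"odinger operator on finite graphs, Ann. Probab. 45 (2017).
\bibitem{yor} M. Yor, On some exponential functionals of Brownian motion, Adv. Appl. Probab. 24 (1992).
\end{thebibliography}

\end{document}
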